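\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{cite,url}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}

\title[A short proof of the rooted insize theorem]{A short proof of the
  rooted insize theorem for graphs and geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Chalopin, Chepoi, Dragan, Ducoffe, Mohammed, and Vax\`es proved that
  the Gromov hyperbolicity $\delta$ of a graph and its \emph{rooted
  insize} $\rho$ with respect to any BFS-tree satisfy
  $\delta\le 2\rho+1\le 8\delta+1$, and that the same holds for
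  geodesic spaces without the additive constant. This gives a factor 8
  approximation of $\delta$ in $O(n^2)$ time from the distance matrix.
  We give a simpler proof, which uses only the triangle inequality and
  the four-point definition of $\delta$, and which treats graphs and
  geodesic spaces together. The idea is to measure a detour through
  one point instead of a distance between two. The same proof lowers
  the approximation factor from 8 to 4, with the same additive
  constant and running time.
\end{abstract}

\maketitle

\section{Introduction}

Gromov hyperbolicity \cite{Gr} is a notion of negative curvature that
makes sense in every metric space, and in particular in graphs. Four
points can be split into two pairs in three ways, and each splitting
gives a sum of two distances. In a tree, the two largest of these sums
are equal. A space $X$ is \emph{$\delta$-hyperbolic} if they never
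differ by more than $2\delta$, and the least such $\delta$ is the
\emph{hyperbolicity} $\delta(X)$. This number controls the congestion
of a network \cite{ChDrVa} and the error of fast algorithms for
eccentricities and distances \cite{CDHVA}, so one would like to
estimate it without inspecting all quadruplets.

\subsection*{Related work.}
Let $G$ be a graph with $n$ vertices, given by its distance matrix.
Fournier, Ismail, and Vigneron \cite{FIV} compute $\delta(G)$ exactly
in $O(n^{3.69})$ time, within a factor 2 in $O(n^{2.69})$ time, and
within a factor $2\log_2 n$ in $O(n^2)$ time. Duan \cite{Du} obtains
any fixed factor larger than 2 in $O(n^{2.38})$ time. Chalopin,
Chepoi, Papasoglu, and Pecatte \cite{CCPP} obtained a constant factor,
1569, in quadratic time.

Chalopin, Chepoi, Dragan, Ducoffe, Mohammed, and Vax\`es \cite{CCDDMV}
brought this constant down to 8, the best value for quadratic time
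that we know of. They fix a BFS-tree rooted at a vertex $w$. To each
pair $x,y$ they attach the ancestors $x_y$ of $x$ and $y_x$ of $y$
whose depth is the Gromov product of $x$ and $y$, rounded down. The
\emph{rooted insize} $\rho$ is the largest distance $d(x_y,y_x)$.
Their main result \cite[Theorem~5.2]{CCDDMV} states that
$\delta\le 2\rho+1\le 8\delta+1$, that $\delta\le 2\rho\le 8\delta$ in
geodesic spaces, and that $\rho$ can be computed in $O(n^2)$ time.

Their proof of the inequalities has three ingredients. The first is
the classical bound $4\delta$ on the insize of geodesic triangles
\cite[Lemma~3.4]{CCDDMV}. The second is a bound on the pointed
hyperbolicity $\delta_w$, obtained by estimating the five legs of the
route $x,x_y,y_x,y_z,z_y,z$. The third is Gromov's inequality
$\delta\le 2\delta_w$, which is quoted.

\subsection*{Our contribution.}
We prove the whole of that theorem from the definitions. Let $\sigma$
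be the largest detour made by going from $w$ to $x$ through $y_x$; we
call it the \emph{rooted detour}. Writing down the distance sums of
two quadruplets shows that $\sigma\le 2\delta$ and
$\sigma\le\rho\le\sigma+2\delta$ (Lemma~\ref{lem:sums}). For the
converse, the points $x_y$ and $z_y$ can now be dropped from the
route. The lengths of the three remaining legs $x,y_x,y_z,z$
telescope, and two such routes added together give the four-point
condition for an arbitrary quadruplet (Lemma~\ref{lem:route}). Neither
geodesic triangles nor pointed hyperbolicity appear, and no result is
quoted.

The shorter route also gives more. In graphs it yields
\[
  \delta\le 2\sigma+1\le 4\delta+1,
\]
and hence a factor 4 approximation in $O(n^2)$ time. The rooted insize
cannot achieve this, since the factor 8 is optimal for it
\cite[Proposition~5.6]{CCDDMV}.

Several ideas are borrowed. The points $x_y,y_x$, the walk from $y_x$
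to $y_z$, and the table of ancestors used by the algorithm come from
\cite{CCDDMV}. The two quadruplets of Lemma~\ref{lem:sums} are those
behind the classical bound on the insize, where $\sigma\le 2\delta$ is
implicit as an intermediate step. Starting Lemma~\ref{lem:route} from
the largest of four Gromov products is the device used in the standard
proof of $\delta\le 2\delta_w$ \cite{Gr,ABC}. What is new is that
$\sigma$ alone bounds $\delta$, with the constants that were known for
the larger quantity $\rho$.

\section{Gromov hyperbolicity and rooted parameters}\label{sec:def}

\subsection{Gromov hyperbolicity}
Written as an inequality, the definition says that a metric space
$(X,d)$ is $\delta$-hyperbolic if
\begin{equation}\label{eq:four}
  d(x,z)+d(y,t)\le\max\{d(x,y)+d(z,t),\ d(y,z)+d(t,x)\}+2\delta
\end{equation}
for all $x,y,z,t\in X$, not necessarily distinct. We set
$\delta(X)=\infty$ if there is no such $\delta$.

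Throughout, $X$ is either a geodesic metric space or the vertex set of
a connected unweighted graph, possibly infinite, with its
shortest-path metric. We set $\eps:=0$ in the first case and $\eps:=1$
in the second. In a graph, a \emph{geodesic} is a shortest path.

Fix a basepoint $w\in X$ and write $|x|:=d(w,x)$. The \emph{Gromov
product} $(x|y)_w:=\frac12(|x|+|y|-d(x,y))$ lies between $0$ and
$\min\{|x|,|y|\}$. Let $r(x,y):=(x|y)_w$ in a geodesic space and
$r(x,y):=\lfloor (x|y)_w\rfloor$ in a graph. Then $r$ is symmetric
and, since $2(x|y)_w$ is an integer in a graph,
\begin{equation}\label{eq:round}
  d(x,y)\le |x|+|y|-2r(x,y)\le d(x,y)+\eps .
\end{equation}

\subsection{Rooted insize and rooted detour}
A \emph{geodesic combing} $T$ rooted at $w$ is a choice of one
geodesic $[w,x]$ for each $x\in X$. The BFS-trees and the geodesic
spanning trees (GS-trees) of \cite{CCDDMV} are geodesic combings with
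the further property that $[w,y]\subseteq[w,x]$ whenever $y\in[w,x]$.
We shall not need this property.

For $x,y\in X$, let $x_y\in[w,x]$ and $y_x\in[w,y]$ be the points at
distance $r(x,y)$ from $w$, and let
\[
  \sigma(x,y):=d(w,y_x)+d(y_x,x)-d(w,x)\ge 0 .
\]
Equivalently,
\begin{equation}\label{eq:detour}
  d(x,y_x)=|x|-r(x,y)+\sigma(x,y).
\end{equation}
The \emph{rooted insize} \cite{CCDDMV} and the \emph{rooted detour}
of $X$ are
\[
  \rho_{w,T}(X):=\sup_{x,y\in X}d(x_y,y_x)
  \qquad\text{and}\qquad
  \sigma_{w,T}(X):=\sup_{x,y\in X}\sigma(x,y).
\]
From now on we abbreviate $\delta(X)$, $\rho_{w,T}(X)$, and
$\sigma_{w,T}(X)$ to $\delta$, $\rho$, and $\sigma$. They take values
in $[0,\infty]$.

\section{Auxiliary results}

The first lemma bounds the rooted parameters in terms of the
hyperbolicity, and the second one goes in the opposite direction.

\begin{lemma}\label{lem:sums}
  $\sigma\le 2\delta$ and $\sigma\le\rho\le\sigma+2\delta$.
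\end{lemma}

\begin{proof}
  Pick $x,y\in X$ and set $a:=\sigma(x,y)$, $b:=d(x_y,y_x)$, and
  $s:=|x|+|y|-r(x,y)$. By \eqref{eq:detour} and the triangle
  inequality, $0\le a=d(x,y_x)-d(x,x_y)\le b$. By \eqref{eq:round} and
  \eqref{eq:detour}, the distance sums of the quadruplets $w,x,y,y_x$
  (left) and $w,x,x_y,y_x$ (right) are
  \begin{align*}
    d(w,y)+d(x,y_x)&=s+a,  & d(w,x)+d(x_y,y_x)&=|x|+b,\\
    d(w,x)+d(y,y_x)&=s,    & d(w,x_y)+d(x,y_x)&=|x|+a,\\
    d(w,y_x)+d(x,y)&\le s, & d(w,y_x)+d(x,x_y)&=|x|.
  \end{align*}
  Both columns are in non-increasing order, so $a\le 2\delta$ and
  $b\le a+2\delta$. Now take suprema over $x,y$.
\end{proof}

\begin{lemma}\label{lem:route}
  $\delta\le 2\sigma+\eps$.
\end{lemma}

\begin{proof}
  Pick $x,y,z,t\in X$. A cyclic shift of these points does not change
  \eqref{eq:four}, so we may assume that $r(x,y)$ is the largest of
  $r(x,y)$, $r(y,z)$, $r(z,t)$, $r(t,x)$. The points $y_x$ and $y_z$
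  both lie on $[w,y]$, and $r(x,y)\ge r(y,z)$. Hence
  \eqref{eq:detour}, followed by \eqref{eq:round} for the pair $y,z$,
  gives
  \begin{align*}
    d(x,z)&\le d(x,y_x)+d(y_x,y_z)+d(y_z,z)\\
    &\le \big(|x|-r(x,y)+\sigma\big)+\big(r(x,y)-r(y,z)\big)
         +\big(|z|-r(y,z)+\sigma\big)\\
    &\le d(y,z)+|x|-|y|+2\sigma+\eps .
  \end{align*}
  Since also $r(y,x)\ge r(x,t)$, the same computation with $y,x,t$ in
  place of $x,y,z$ gives
  \[
    d(y,t)\le d(x,t)+|y|-|x|+2\sigma+\eps .
  \]
  The sum of these two inequalities implies \eqref{eq:four} with
  $2\sigma+\eps$ in place of $\delta$.
\end{proof}

\section{Fast approximation}

We can now state the main result. When $T$ is a BFS-tree or a GS-tree,
the assertions about $\rho$ are exactly \cite[Theorem~5.2]{CCDDMV}.

\begin{theorem}\label{main}
  Let $X$ be a connected graph $(\eps=1)$ or a geodesic space
  $(\eps=0)$, and let $T$ be a geodesic combing of $X$ rooted at $w$.
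  \begin{enumerate}[(1)]
  \item We have $\delta\le 2\rho+\eps\le 8\delta+\eps$ and
    $\delta\le 2\sigma+\eps\le 4\delta+\eps$.
  \item If $X$ is a graph with $n$ vertices whose distance matrix is
    given, then $\rho$ and $\sigma$ can be computed in $O(n^2)$ time
    on a word-RAM. Thus, in $O(n^2)$ time and up to an additive
    constant $1$, the rooted insize yields an $8$-approximation of
    $\delta$ and the rooted detour yields a $4$-approximation.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Lemma~\ref{lem:sums} gives $\sigma\le 2\delta$ and
  $\sigma\le\rho\le 4\delta$, and Lemma~\ref{lem:route} gives
  $\delta\le 2\sigma+\eps$. This proves (1).

  For (2), copy each path $[w,x]$ into an array indexed by the
  distance from $w$. This takes $O(n)$ time per vertex. For each
  ordered pair $x,y$, three entries of the matrix give $r(x,y)$, the
  arrays give $x_y$ and $y_x$, and two more entries give $d(x_y,y_x)$
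  and $\sigma(x,y)$. So both maxima are found in $O(n^2)$ time. If $T$
  is not supplied, a breadth-first search from any vertex builds one
  in $O(n^2)$ time.
\end{proof}

GS-trees are constructed in \cite[Theorem~4.1]{CCDDMV} by transfinite
induction, under the assumption that the space is complete. Geodesic
combings exist in every geodesic space by the axiom of choice, so the
resulting characterization of hyperbolicity needs neither that
construction nor completeness.

\begin{corollary}
  Let $X$ be a connected graph or a geodesic space, with any basepoint
  and any geodesic combing. If one of $\delta$, $\rho$, $\sigma$ is
  finite, then all three are.
\end{corollary}

Like the rooted insize \cite[Proposition~5.4]{CCDDMV}, the rooted
detour can be computed without storing the distance matrix. Less
bookkeeping is needed, because $\sigma(x,y)$ involves only distances
from $w$ and from $x$.

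\begin{proposition}
  Given the adjacency lists of a connected graph with $n$ vertices and
  $m\ge 1$ edges, a number between $\delta$ and $4\delta+1$ can be
  computed in $O(nm)$ time and $O(n+m)$ space.
\end{proposition}

\begin{proof}
  Compute a BFS-tree $T$ rooted at some vertex $w$, together with all
  distances from $w$. For each vertex $x$ in turn, compute all
  distances from $x$ in $O(m)$ time. Then traverse $T$ depth-first,
  keeping the path $[w,y]$ to the current vertex $y$ in an array. Each
  of $r(x,y)$, $y_x$, and $\sigma(x,y)$ is found in constant time, and
  only the largest value of $\sigma(x,y)$ is retained. Return
  $2\sigma+1$.
\end{proof}

\begin{remark}
  The constants in $\delta\le 2\sigma+1\le 4\delta+1$ are best
  possible.
  \begin{enumerate}[(a)]
  \item In the cycle $C_{4k}$, whose hyperbolicity is $k$ (see, e.g.,
    \cite[Section~2]{CNV}), let $y$ be opposite to $w$ and let $x$ be
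    the midpoint of the $(w,y)$-geodesic other than $[w,y]$. Then
    $r(x,y)=k$ and $y_x$ is opposite to $x$, so
    $\sigma(x,y)=2k=2\delta$.
  \item By \cite[Proposition~5.6]{CCDDMV}, for each $k\ge 1$ some
    graph has $\delta=4k$ and a BFS-tree with $\rho\le 2k$. As
    $\sigma\le\rho$, the coefficient $2$ in Lemma~\ref{lem:route}
    cannot be lowered.
  \item Join a new vertex $w$ to all vertices of a $4$-cycle. Then
    $r(x,y)=0$ whenever $x\ne y$, so $\sigma=\rho=0$. The $4$-cycle
    has distance sums $4,2,2$, so $\delta\ge 1$. Hence the additive
    constant $1$ is needed, for $\sigma$ as well as for $\rho$.
  \end{enumerate}
\end{remark}

\end{document}
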